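# Radial Instability of Causal, First-Order Viscous Stars at Finite Viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a star that is stable as a perfect fluid stay stable in a causal viscous theory? Caballero and Yunes found that, to first order in the transport coefficients, bulk and shear viscosity damp the radial modes of Eckart, Müller-Israel-Stewart and Bemfica-Disconzi-Noronha-Kovtun (BDNK) stars alike. We treat the problem without this expansion and prove that the agreement fails at finite viscosity. For a BDNK core with arbitrary viscosities and heat conductivity, we derive the asymptotic spectrum of the high overtones and an explicit condition for infinitely many of them to grow. For pure bulk viscosity and a barotropic equation of state, this condition holds in every causal frame with nonzero sound speeds once $\zeta\ge(1-c_s^2)\sqrt{(\varepsilon+p)/16\pi}$ throughout the core. This is about $10^{31}\,\mathrm{g\,cm^{-1}s^{-1}}$ in a neutron star. For barotropic stars whose density and viscosity vanish at the surface, we find a variational principle in the frames with $\tau_{\mathscr P}=c_s^2\tau_{\mathscr E}$. It yields a purely growing mode at large $\zeta$, whatever the relaxation times.

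## I. Introduction

The Eckart theory of viscous fluids is acausal and has unstable equilibria [1]. The Müller-Israel-Stewart (MIS) theory [2] repairs this with extra fields. The Bemfica-Disconzi-Noronha-Kovtun (BDNK) theory [3,4] does so through a choice of hydrodynamic frame, specified by three relaxation times. In flat spacetime, a causal and stable frame exists for any value of the viscosity [5]. We ask whether this remains true for a self-gravitating star.

Caballero and Yunes [6] studied the radial perturbations of all three models. To first order in the transport coefficients, the models have the same stability properties, and bulk and shear viscosity always damp. For the Eckart fluid without heat conduction, they extended this to any viscosity. They left the nonperturbative BDNK problem open.

Later work at finite viscosity has been mostly numerical. Navier-Stokes and MIS spectra were computed in [7], and BDNK stars were evolved on a fixed metric in [8] and with metric perturbations in [9]. The closest work is that of Keeble and Cárdenas-Avendaño [10]. They found growing BDNK modes numerically, for an otherwise stable polytrope, in some causal frames and mostly at $\zeta\sim10^{31}\,\mathrm{g\,cm^{-1}s^{-1}}$. To our knowledge, no such instability has been proven, no criterion for it is known, and it is not known whether a better frame removes it.

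In this paper we prove three results for the linearized Einstein-BDNK system. Result 1 gives the high overtones of a viscous core at any size of the transport coefficients. Result 2 gives an explicit viscosity above which no admissible frame is stable. It also shows that long relaxation times destabilize the star at any nonzero viscosity. Result 3 gives a purely growing mode in stars that are viscous up to a polytropic surface, so the instability does not need a sharp edge.

Section II fixes the models, and Sec. III derives the perturbation equations. Section IV obtains the results, with two estimates deferred to appendices. Section V concludes. We set $G=c=k_B=1$ and use the signature $(-,+,+,+)$.

## II. Relativistic Viscous Theories

### A. Constitutive relations

Let $w=\varepsilon+p$, $\perp^{\mu\nu}=g^{\mu\nu}+u^\mu u^\nu$ and $\Theta=\nabla_\mu u^\mu$. The baryon current is $nu^\mu$, and
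$$T^{\mu\nu}=(\varepsilon+\mathscr E)u^\mu u^\nu+(p+\mathscr P)\perp^{\mu\nu}+2u^{(\mu}\mathscr Q^{\nu)}+\pi^{\mu\nu}.$$
The BDNK fluid of [3,6] has
$$\begin{aligned}
\mathscr E&=\tau_{\mathscr E}\,(u^\mu\nabla_\mu\varepsilon+w\Theta),\qquad \mathscr P=-\zeta\Theta+\frac{\tau_{\mathscr P}}{\tau_{\mathscr E}}\mathscr E,\qquad \pi^{\mu\nu}=-2\eta\sigma^{\mu\nu},\\
\mathscr Q^\mu&=\tau_{\mathscr Q}\left[w\,u^\nu\nabla_\nu u^\mu+\perp^{\mu\nu}(\nabla_\nu p+\beta\nabla_\nu\varphi)\right].
\end{aligned}\tag{1}$$
Here $\sigma^{\mu\nu}$ is the shear tensor, $s$ is the entropy per baryon, $\varphi=w/(nT)-s$, and $\beta=\kappa Tw/(n\tau_{\mathscr Q})$, with $\kappa$ the heat conductivity. A *frame* is a choice of $(\tau_{\mathscr E},\tau_{\mathscr P},\tau_{\mathscr Q})$.

We use the other two models only for comparison, and only with $\kappa=0$. The Eckart fluid then has $\mathscr P=-\zeta\Theta$ and $\pi^{\mu\nu}=-2\eta\sigma^{\mu\nu}$ as its only corrections. In the Maxwell-Cattaneo form of MIS, the stresses relax to these values on proper times $\tau_0,\tau_2>0$.

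### B. Causal frames

Let $c_s^2=(\partial p/\partial\varepsilon)_s>0$ and $c_n^2=(\partial p/\partial\varepsilon)_n$. These coincide for a barotrope $p(\varepsilon)$. Define
$$V=\zeta+\tfrac43\eta,\quad \nu=\frac Vw,\quad b=\frac{\tau_{\mathscr P}}{\tau_{\mathscr E}},\quad a_s=c_s^2+\frac{\beta n}{w}\Big(\frac{\partial\varphi}{\partial n}\Big)_s,\quad a_n=c_n^2+\frac{\beta}{nT}\Big(\frac{\partial\varphi}{\partial s}\Big)_n .$$
The squared characteristic speeds $\lambda_\pm=c_\pm^2$ of the sound channel are the roots of
$$F(\lambda)=(\lambda-a_s)(\lambda-b)-\nu\Big(\frac{\lambda}{\tau_{\mathscr Q}}+\frac{a_n}{\tau_{\mathscr E}}\Big).\tag{2}$$
This polynomial is known [3], and it reappears in Sec. IV B. We take $\zeta,\eta\ge0$ and $V>0$. We call a frame *admissible* if its relaxation times are positive and
$$0<\lambda_-<\lambda_+\le1.\tag{3}$$

Suppose that $\kappa=0$ and $c_n^2>0$. Then $F(c_s^2)<0$, so $\lambda_-<c_s^2<\lambda_+$. Every causal frame is therefore admissible, except for the borderline ones with $c_-=0$.

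In this case admissible frames are also stable in flat spacetime. Sound waves $e^{\sigma t+ikx}$ in the rest frame obey
$$(\sigma^2+c_s^2k^2)\big[(\sigma+\tau_{\mathscr E}^{-1})(\sigma+\tau_{\mathscr Q}^{-1})+bk^2\big]+\nu k^2\big[\tau_{\mathscr Q}^{-1}\sigma(\sigma+\tau_{\mathscr E}^{-1})-\tau_{\mathscr E}^{-1}c_n^2k^2\big]=0 .$$
This quartic has positive coefficients. Its odd part vanishes at $\sigma^2=-\lambda_0k^2$, with $\lambda_0=c_s^2+\nu/(\tau_{\mathscr E}+\tau_{\mathscr Q})$. There its even part is less than $k^4F(\lambda_0)<0$, which is the Routh-Hurwitz condition.

## III. Radial Perturbation Equations in Spherical Symmetry

### A. Background spacetime

The background is a Tolman-Oppenheimer-Volkoff star,
$$ds^2=-N^2dt^2+A^2dr^2+r^2d\Omega^2,\qquad A^{-2}=1-2m/r,$$
with $\varphi$ constant where $\kappa\ne0$. A prime denotes $d/dr$. We also use the proper radius $\ell$, with $d\ell=A\,dr$ and $D=d/d\ell$. Set $g=D\ln N$ and $h=D\ln r$. Then
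$$\begin{gathered}Dp=-wg,\qquad Dh=gh-h^2-4\pi w,\qquad Dg=4\pi w-g^2-2m/r^3,\\ \varpi\equiv(AN)'/(AN)=4\pi rA^2w .\end{gathered}\tag{4}$$

### B. Perturbation equations

We use comoving coordinates [11]. Let $\mathcal R$ be the areal radius, $q$ the radial orthonormal component of $\mathscr Q^\mu$, and $\Sigma=\pi^r{}_r$. Write $\rho=\varepsilon+\mathscr E$ and $P_r=p+\mathscr P+\Sigma$. In the moving star, a dot is a proper-time derivative, $D$ is the proper radial derivative, $g$ is the acceleration, and $h=D\ln\mathcal R$. The exact equations are
$$\begin{aligned}
&D\dot{\mathcal R}-(\Theta-2\dot{\mathcal R}/\mathcal R)D\mathcal R=4\pi\mathcal Rq,\\
&\dot\rho+(\rho+P_r)\Theta-3\Sigma\dot{\mathcal R}/\mathcal R+Dq+2(g+h)q=0,\\
&\dot q+2(\Theta-\dot{\mathcal R}/\mathcal R)q+DP_r+(\rho+P_r)g+3h\Sigma=0,\\
&\ddot{\mathcal R}=gD\mathcal R-m/\mathcal R^2-4\pi\mathcal RP_r,\qquad 2m/\mathcal R=1+\dot{\mathcal R}^2-(D\mathcal R)^2 .
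\end{aligned}$$

Take perturbations proportional to $e^{zt}$, so that a mode grows if $\operatorname{Re}z>0$. Let $\Delta$ denote a Lagrangian perturbation, and set
$$\sigma=z/N,\qquad \mathcal R=r(1+x),\qquad \Delta n=-n\theta,\qquad S=nT\Delta s .$$
The radial line element is stretched by $\theta-2x$, and $\Delta\varepsilon=S-w\theta$. The equation of state and Eq. (1) give
$$\Delta p=c_n^2S-c_s^2w\theta,\quad \mathscr E=\tau_{\mathscr E}\sigma S,\quad \mathscr P=b\mathscr E+\Pi,\quad \Pi=-\zeta\sigma\theta,\quad \Sigma=-\tfrac43\eta\sigma(\theta-3x).\tag{5}$$
With $\Omega=\sigma^2-g^2-2m/r^3$, the linearized equations are
$$Dx=gx+h(\theta-3x)+4\pi q/\sigma,\tag{6a}$$
$$Dq+2(g+h)q=-\sigma(S+\mathscr E),\tag{6b}$$
$$D\Delta P_r+g(\Delta P_r+S+\mathscr E-2wx)+w\Delta g+3h\Sigma=-\sigma q,\tag{6c}$$
$$h\Delta g=\Omega x+4\pi\Delta P_r-4\pi(g+h)q/\sigma,\tag{6d}$$
$$D\Delta p+\beta D\Delta\varphi+g(\Delta p+S-2wx)+w\Delta g=q/\tau_{\mathscr Q}.\tag{6e}$$
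The last one is the constitutive relation for $q$. For $z\neq0$, the remaining Einstein equations follow from the Bianchi identities.

Differentiating Eq. (6d) and using Eqs. (4) and (6a)–(6c) gives the linearized Raychaudhuri equation,
$$D\Delta g+2(g+h)\Delta g=\Omega\theta+4\pi(S+\mathscr E+3\Delta p+3\mathscr P)-2\Big(4\pi\varepsilon-\frac{3m}{r^3}\Big)x-\frac{8\pi gq}{\sigma}.\tag{7}$$

Finally, let $\Xi=r^3x/N$. If $q=S=\mathscr E=0$, then $\theta=N\Xi'/r^2$, and Eqs. (6c) and (6d) become Chandrasekhar's equation [12] with a viscous force [6]:
$$z^2W\Xi-(P\Xi')'+Q\Xi=-[AN^2(\Pi+\Sigma)]'-3AN^2\Sigma/r,\tag{8}$$
$$W=\frac{A^3Nw}{r^2},\qquad P=\frac{AN^3c_s^2w}{r^2},\qquad Q=-N^2W\Big(g^2+2gh+\frac{2m}{r^3}\Big).$$
The ratio $Q/W$ is bounded. We write
$$\|\Xi\|_0^2=\int W|\Xi|^2dr,\qquad \|\Xi\|_1^2=\|\Xi\|_0^2+\int P|\Xi'|^2dr,\qquad \mathcal C[\Xi]=\int(P|\Xi'|^2+Q|\Xi|^2)\,dr .$$
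The perfect-fluid star has no growing mode exactly when $\mathcal C\ge0$.

## IV. Finite Viscosity for the Radial Problem

### A. Eckart and Maxwell-Cattaneo fluids

For $\kappa=0$ and $\operatorname{Re}z>0$, both models reduce to Eq. (8). The viscosities are replaced by $\zeta_z=\zeta/(1+\tau_0\sigma)$ and $\eta_z=\eta/(1+\tau_2\sigma)$, with $\tau_0=\tau_2=0$ for Eckart. Following [6], multiply by $\bar\Xi/z$ and integrate:
$$z\|\Xi\|_0^2+\frac{\mathcal C[\Xi]}{z}+\int\frac{AN^2}{r^2}\Big(\zeta_z|\Xi'|^2+\tfrac43\eta_z|\Xi'-3\Xi/r|^2\Big)dr=0 .$$
If $\mathcal C\ge0$, every term has nonnegative real part, so $\Xi=0$. These stars have no growing radial mode at any viscosity.

### B. BDNK fluid: high-frequency modes

Let the BDNK fluid fill a ball $r\le r_c$. On the closed ball we assume that $w>0$, that the background and transport coefficients are smooth, and that the frame is admissible. We consider two boundary conditions at $r_c$.

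* **(M) Matching.** Here $q=0$, and $x$ and $\Delta P_r$ match a finite-energy perturbation of a perfect-fluid envelope $r_c<r<R$. In the envelope, $W$ and $P$ are positive and $C^1$ on $[r_c,R)$. A self-bound star is the case $r_c=R$, with $q=\Delta P_r=0$.
* **(R) Reflection.** Here $\Delta p=\mathscr E=0$. These are the surface conditions used in [6].

#### 1. Damping rates

Equations (6) form a first-order system for $(x,q,Z,Y)$, where $Z=\Delta p+\beta\Delta\varphi$ and $Y=\Delta P_r-4\eta\sigma x$. By Eq. (6a), Eq. (6c) reads
$$DY+(\sigma+16\pi\eta)q+w\Delta g+g(Y+S+\mathscr E)+[4\sigma(D\eta+g\eta)-2wg]\,x=0.\tag{9}$$
Introduce $f=(Z,\,Y/\sigma)$ and $v=(\Delta g/\sigma,\,q/\sigma)$. Then
$$f_1=-a_sw\theta+a_nS,\qquad f_2=-(V+c_s^2w/\sigma)\theta+(\tau_{\mathscr P}+c_n^2/\sigma)S.\tag{10}$$
For large $|z|$ this determines $\theta$ and $S$, because its determinant tends to $-w\tau_{\mathscr E}\lambda_+\lambda_-\ne0$.

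Likewise, Eq. (6d) can be solved for $x$, and it gives
$$|x|\le C(|f|+|v|/r)/|z|.\tag{11}$$
Thus $(f,v)$ is an equivalent set of unknowns. It obeys Eqs. (6e), (9), (7) and (6b). In each of these, the coefficient of $x$ vanishes at least linearly at $r=0$, which cancels the $1/r$ in Eq. (11). We obtain
$$\begin{aligned}
Df_1&\simeq\sigma(-wv_1+v_2/\tau_{\mathscr Q}),& (D+2h)v_1&\simeq(\sigma-12\pi\zeta)\theta+4\pi(\tau_{\mathscr E}+3\tau_{\mathscr P})S,\\
Df_2&\simeq-wv_1-(\sigma+16\pi\eta)v_2,& (D+2h)v_2&\simeq-(1+\tau_{\mathscr E}\sigma)S .
\end{aligned}\tag{12}$$
The sign $\simeq$ omits two kinds of terms. The first are $O(|z|^{-1})|(f,v)|$, uniformly in $r$. The second have smooth, $z$-independent coefficients, and couple $Df$ to $f$ and $Dv$ to $v$. Appendix A retains both kinds.

To find the local exponents, replace $D$ and $D+2h$ in Eq. (12) by $\sigma/\sqrt\lambda$ and eliminate $v$. Up to $O(\sigma^{-2})$, the vector $(w\theta,\tau_{\mathscr E}S)$ is annihilated by
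$$\begin{pmatrix}\lambda-a_s&\dfrac{a_n}{\tau_{\mathscr E}}+\dfrac{\lambda}{\tau_{\mathscr Q}}\\[2mm]-\nu&b-\lambda\end{pmatrix}+\frac1\sigma\begin{pmatrix}-12\pi\zeta\lambda&\dfrac{\lambda}{\tau_{\mathscr E}\tau_{\mathscr Q}}+4\pi w(1+3b)\lambda\\[2mm]\lambda-c_s^2&\dfrac{c_n^2-\lambda}{\tau_{\mathscr E}}-16\pi\eta\lambda\end{pmatrix}.$$
Its determinant is $-F-(H_0-H_1)/\sigma+O(\sigma^{-2})$, where
$$\begin{aligned}
H_0&=\frac{(\lambda-a_s)(\lambda-c_n^2)+a_n(\lambda-c_s^2)}{\tau_{\mathscr E}}+\frac{\lambda(\lambda-c_s^2)}{\tau_{\mathscr Q}}-\frac{\lambda\nu}{\tau_{\mathscr E}\tau_{\mathscr Q}},\\
H_1&=4\pi\lambda\big[\zeta(1+3\lambda)+4\eta\,(a_s+b+\tfrac13-\lambda)\big].
\end{aligned}\tag{13}$$
The four exponents are therefore $\pm(\sigma+\gamma_j)/c_j+O(\sigma^{-1})$ for $j\in\{+,-\}$, with local damping rates
$$\gamma_\pm=\pm\frac{H_0(\lambda_\pm)-H_1(\lambda_\pm)}{2\lambda_\pm(\lambda_+-\lambda_-)}.\tag{14}$$

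The term $H_0$ is the flat-space damping. The term $H_1$ carries Newton's constant, so it is absent on a fixed metric. Its bulk-viscous part always amplifies the fast wave. The rates $12\pi\zeta$ and $16\pi\eta$ in Eq. (12) are familiar from viscous cosmology and from the damping of gravitational waves [13].

#### 2. The spectrum

Define
$$T_\pm=\int_0^{r_c}\frac{A\,dr}{Nc_\pm},\qquad z_\pm=-\frac1{T_\pm}\int_0^{r_c}\frac{\gamma_\pm A\,dr}{c_\pm},\qquad \Gamma_\pm=T_\pm(z-z_\pm).\tag{15}$$
Appendix A shows that the solutions regular at the center have a basis, analytic in $z$, whose values at $r_c$ are
$$(f,v)=(\phi_j\sinh\Gamma_j,\ \psi_j\cosh\Gamma_j)+o(1),\qquad j\in\{+,-\}.\tag{16}$$
The error tends to zero as $\operatorname{Im}z\to\infty$, uniformly for bounded $\operatorname{Re}z$. The vectors $\phi_\pm$ are linearly independent. The second components of $\phi_j$ and $\psi_j$ are $1$ and $-1/c_j(r_c)$.

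Condition (R) says that $f(r_c)=0$. Its modes are the zeros of an analytic function $\sinh\Gamma_+\sinh\Gamma_-+o(1)$, which Rouché's theorem locates.

For condition (M), let $\operatorname{Re}z$ lie in a compact subset of $(0,\infty)$. Appendix A shows that the envelope imposes $\Delta P_r=O(|z|)\,x$. By Eq. (11), the conditions become $v_2=0$ and $f_2=O(|z|^{-1})|(f,v)|$. The modes are thus the zeros of an analytic function $\mathcal F=\mathcal F_0+o(1)$, where
$$\mathcal F_0(z)=c_+(r_c)\sinh\Gamma_+\cosh\Gamma_--c_-(r_c)\cosh\Gamma_+\sinh\Gamma_- .$$

Suppose that $z_+>\max(0,z_-)$. Then $\mathcal F_0(z_+)<0$, while $\mathcal F_0>0$ for large real $z$. Hence $\mathcal F_0$ has a real zero $z_*>z_+$. By Dirichlet's approximation theorem, there are $y_k\to\infty$ with $e^{iy_kT_\pm}\to1$. Then $\mathcal F(z+iy_k)\to\mathcal F_0(z)$ uniformly near $z_*$, and Hurwitz's theorem gives zeros of $\mathcal F$ at $z_*+iy_k+o(1)$. We have proven the following.

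**Result 1.** *Under (R), there are two sequences of modes $z=z_\pm+i\pi k/T_\pm+o(1)$, $k\to\infty$, and no other modes of large $\operatorname{Im}z$ in any vertical strip. Under (M), if $z_+>\max(0,z_-)$, there is a sequence of modes with $\operatorname{Re}z\to z_*>z_+$. Under either condition, the star has infinitely many growing radial modes whenever*
$$z_+>\max(0,z_-).\tag{17}$$

No assumption on $\mathcal C$ was needed, and $\kappa$ is arbitrary.

Consider now the scaling of [6], which multiplies all six transport coefficients by $\alpha$. It preserves $c_\pm$ and sends $H_0-H_1$ to $H_0/\alpha-\alpha H_1$. If $a_s\ge0$ and $\zeta\ge2\eta/3$, then $H_1>0$ on $0<\lambda\le1$, so $z_\pm\to\pm\infty$ as $\alpha\to\infty$. Every such star is therefore unstable for large $\alpha$.

#### 3. Zero heat conductivity

Let $\kappa=0$ and $c_n^2>0$. Equation (13) simplifies to
$$\frac{H_0-H_1}{\lambda}=\Big(\frac1{\tau_{\mathscr E}}+\frac1{\tau_{\mathscr Q}}\Big)(\lambda-c_s^2)-\frac{\nu}{\tau_{\mathscr E}\tau_{\mathscr Q}}-4\pi\zeta(1+3\lambda)-16\pi\eta\,(c_s^2+b+\tfrac13-\lambda).\tag{18}$$
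This is negative at $\lambda_-<c_s^2$, so $\gamma_->0$ and $z_-<0$. Condition (17) reduces to $z_+>0$.

Causality limits the one positive term in Eq. (18) at $\lambda_+$. From $F(0)>0$ we have $b>\nu c_n^2/(c_s^2\tau_{\mathscr E})$. Then $F(\lambda_+)=0$ gives
$$\lambda_+(\lambda_+-c_s^2)=b(\lambda_+-c_s^2)+\frac{\nu\lambda_+}{\tau_{\mathscr Q}}+\frac{\nu c_n^2}{\tau_{\mathscr E}}>\nu\lambda_+\Big(\frac1{\tau_{\mathscr Q}}+\frac{c_n^2}{c_s^2\tau_{\mathscr E}}\Big).$$
With $K=\max(1,c_s^2/c_n^2)$, it follows that $\tau_{\mathscr E}^{-1}+\tau_{\mathscr Q}^{-1}<K(\lambda_+-c_s^2)/\nu$. At $\lambda=\lambda_+$, Eq. (18) is therefore strictly less than
$$K(\lambda-c_s^2)^2/\nu-4\pi\zeta(1+3\lambda)-16\pi\eta\,(c_s^2+\tfrac13-\lambda).$$
This expression contains no relaxation time. It is convex in $\lambda$ and negative at $\lambda=c_s^2$. If it is nonpositive at $\lambda=1$, then $\gamma_+<0$ in every admissible frame.

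Alternatively, fix $\zeta$ and $\eta$, and multiply the three relaxation times by a large constant. This raises $F$ on $\lambda\geq0$ and keeps $F(c_s^2)<0$, so the frame stays admissible. In the limit, $\lambda_+\to\max(c_s^2,b)$ uniformly, and Eq. (18) at $\lambda_+$ tends to
$$-4\pi\zeta\,[1+3\max(c_s^2,b)]-16\pi\eta\,[\min(c_s^2,b)+\tfrac13]<0 .$$
In both situations $z_+>0$, and Result 1 applies.

**Result 2.** *Let $\kappa=0$ and $c_n^2>0$, and impose (M) or (R).*

*(a) If, throughout the core,*
$$16\pi\big(\zeta+\tfrac43\eta\big)\big[\zeta+(c_s^2-\tfrac23)\eta\big]\ \ge\ K(1-c_s^2)^2(\varepsilon+p),\tag{19}$$
*then the star has infinitely many growing radial modes in every admissible frame.*

*(b) For any $V>0$, however small, and any admissible frame, the same conclusion holds once the relaxation times are multiplied by a large enough constant.*

For $K=1$, Eq. (19) is the optimal pointwise condition for $\gamma_+<0$. To see this, suppose that the opposite strict inequality holds throughout the core. Take admissible frames with $\tau_{\mathscr E}\to\infty$, $b\to0$ and $\nu/\tau_{\mathscr Q}\to1-c_s^2$. Then $\lambda_+\to1$, and Eq. (18) at $\lambda_+$ becomes positive. Both $z_\pm$ are then negative, and both sequences of overtones under (R) decay.

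For $K=1$ and $\eta=0$, Eq. (19) reads in physical units
$$\zeta\ge\Big(1-\frac{c_s^2}{c^2}\Big)\,c\,\sqrt{\frac{\varepsilon+p}{16\pi G}}\approx1.6\times10^{31}\Big(1-\frac{c_s^2}{c^2}\Big)\Big[\frac{(\varepsilon+p)/c^2}{10^{15}\,\mathrm{g\,cm^{-3}}}\Big]^{1/2}\ \mathrm{g\,cm^{-1}s^{-1}}.$$
This is the scale at which most of the instabilities in [10] appeared, although that star has a different surface.

### C. BDNK fluid: purely growing modes

We now let the viscous fluid extend to a surface where $w$ vanishes. We assume the following.

* The equation of state is barotropic, $\kappa=0$, and $\mathcal C\ge0$.
* All coefficients are smooth for $r<R$. Near $R$, $w$ is comparable to a positive power of $R-r$, and $c_s^2$ is Lipschitz and comparable to $R-r$.
* The frame has $\tau_{\mathscr P}=c_s^2\tau_{\mathscr E}$. On $[0,R]$, $\tau_{\mathscr E}$ is positive and Lipschitz, and $\inf\tau_{\mathscr Q}>0$.
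* For $r<R$ we have $\zeta>0$, $|\eta'|\le Crw$, $\nu\le\tau_{\mathscr Q}$ and $\sup\nu/\tau_{\mathscr P}<1$.

The condition $\nu\le\tau_{\mathscr Q}$ follows from $\lambda_+\le1$, and $\sup\nu/\tau_{\mathscr P}<1$ is a uniform version of $\lambda_->0$. The profiles $\zeta,\eta\propto wc_s^2$ with constant $\tau_{\mathscr E}$ and $\tau_{\mathscr Q}$, used in [9,10], have the required regularity.

Let $\mathcal H$ be the completion of $C_c^\infty(0,R)$ in $\|\cdot\|_1$. Hardy's inequality at the two ends bounds $\int W\Xi^2[r^{-2}+(R-r)^{-1}]\,dr$ by $C\|\Xi\|_1^2$. Hence $\mathcal H$ embeds compactly in $L^2(W\,dr)$. Since $P=O(R-r)$, elements of $\mathcal H$ need not vanish at $R$. Weak solutions in $\mathcal H$ obey the natural conditions of zero stress and zero energy flux there.

#### 1. Variational principle

Define $\Upsilon$ by $q=zAw\Upsilon/r^2$, and set
$$\mu=\frac{N}{N+z\tau_{\mathscr E}},\qquad \hat\partial\Upsilon=\frac{(AN^2w\Upsilon)'}{AN^2w}.$$
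Equations (6a) and (6b) give
$$\theta=\frac N{r^2}(\Xi'-\varpi\Upsilon),\qquad S+\mathscr E=-\frac{Nw}{r^2}\hat\partial\Upsilon,\qquad \mathscr E=(1-\mu)(S+\mathscr E).$$

In these frames, $T^{\mu\nu}$ is, to linear order, that of a perfect fluid with density $\varepsilon+\mathscr E$ and velocity $u^\mu+\mathscr Q^\mu/w$, plus the stresses $\Pi$ and $\Sigma$. The displacement variable of this fluid is $X=\Xi+\Upsilon$. Explicitly,
$$\Delta P_r=-c_s^2wNX'/r^2+\Pi+\Sigma+gq/\sigma ,$$
and substitution in Eqs. (6c) and (6d) gives Eq. (8) with $X$ in place of $\Xi$ on the left-hand side.

The remaining equation is the difference of Eqs. (6c) and (6e):
$$(\sigma+\tau_{\mathscr Q}^{-1})q+wD(c_s^2\mathscr E/w)+(D+g)(\Pi+\Sigma)+3h\Sigma=0.\tag{20}$$

For $z>0$, these two equations are the Euler-Lagrange equations of the real quadratic form
$$\begin{aligned}
L_z[\Xi,\Upsilon]={}&z^2\|X\|_0^2+\mathcal C[X]-\int\Big[z\Big(z+\frac N{\tau_{\mathscr Q}}\Big)W\Upsilon^2+(1-\mu)P(\hat\partial\Upsilon)^2\Big]dr\\
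&+z\int\frac{AN^2}{r^2}\Big[\zeta(\Xi'-\varpi\Upsilon)^2+\tfrac43\eta\Big(\Xi'-\frac{3\Xi}r-\varpi\Upsilon\Big)^2\Big]dr .
\end{aligned}\tag{21}$$
The variation $(\delta\Xi,\delta\Upsilon)=(\psi,0)$ gives the equation for $X$. The variation $(\psi,-\psi)$ gives Eq. (20), multiplied by $2A^2N^2\psi$ and integrated.

Since $\mathcal C\ge0$, $L_z$ is coercive in $\Xi$, and we can define
$$\mathcal L_z[\Upsilon]=-\min_{\Xi\in\mathcal H}L_z[\Xi,\Upsilon].$$
Appendix B shows that this is a bounded quadratic form on $\mathcal H$, norm-continuous in $z>0$, with two properties:

1. For each $z>0$, $\mathcal L_z[\Upsilon]\ge c_z\|\Upsilon\|_1^2-C_z\|\Upsilon\|_0^2$ with $c_z>0$.
2. For all large $z$, $\mathcal L_z[\Upsilon]\ge(c/z)\|\Upsilon\|_1^2$ with $c>0$.

Suppose that $\mathcal L_{z_0}$ takes a negative value. By continuity and property 2, the infimum of $\mathcal L_z$ on $\|\Upsilon\|_1=1$ vanishes at some $z>z_0$. By property 1 and compactness, a minimizing sequence has a nonzero weak limit. As $\mathcal L_z\geq0$, this limit lies in the kernel of $\mathcal L_z$. Together with the minimizing $\Xi$, it is a mode with growth rate $z$. Finding growing modes from a $z$-dependent variational problem is an idea used for Newtonian viscous fluids in [14].

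#### 2. Instability criterion

Let $\chi$ be a smooth, spherically symmetric function supported in $r<R$. Drop the nonnegative shear term and $\mathcal C[X]$ from Eq. (21). Completing a square, the bulk term is at least
$$2\int AN\chi\,(\Xi'-\varpi\Upsilon)\,dr-\int\frac{Ar^2\chi^2}{z\zeta}dr .$$
Using $\Xi=X-\Upsilon$ and integrating by parts, the first of these terms equals
$$2\int AN\big[\chi'\Upsilon-(\chi'+\varpi\chi)X\big]dr .$$

Now minimize pointwise over $X$, and choose $\Upsilon=AN\chi'/(z^2W)\in\mathcal H$. The two terms just displayed, together with $z^2(\|X\|_0^2-\|\Upsilon\|_0^2)$, contribute at least
$$\frac1{z^2}\int\frac{A^2N^2}{W}\big[\chi'^2-(\chi'+\varpi\chi)^2\big]dr=-\frac{4\pi}{z^2}\int r^3(AN\chi^2)'\,dr=\frac{12\pi}{z^2}\int ANr^2\chi^2dr .$$
Here we used $W=AN\varpi/(4\pi r^3)$. In the remaining terms, use $1-\mu<1$ and the causality bound $1/\tau_{\mathscr Q}\le w/\zeta$. This gives
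$$-z^2\mathcal L_z[\Upsilon]\ge I_0-zI_1-I_2/z-I_3/z^2,$$
where
$$\begin{aligned}
I_0&=12\pi\int ANr^2\chi^2dr,& I_1&=\int\frac{Ar^2\chi^2}{\zeta}dr,\\
I_2&=\int\frac{N^2r^2\chi'^2}{A\zeta}dr,& I_3&=\int\frac{c_s^2\,[(N^2r^2\chi'/A)']^2}{ANwr^2}dr .
\end{aligned}$$
None of these integrals involves $\eta$ or a relaxation time.

**Result 3.** *Under the assumptions of this subsection, suppose that some $\chi$ and $z_0>0$ satisfy*
$$I_0>z_0I_1+I_2/z_0+I_3/z_0^2.\tag{22}$$
*Then the star has a real growing mode with $z>z_0$. In particular, fix $0<\delta<1$ and a profile $\zeta_0$, and let $\zeta=\alpha\zeta_0$. For all $\alpha$ above a threshold independent of $\eta$, $\tau_{\mathscr E}$ and $\tau_{\mathscr Q}$, there is a real mode with*
$$z>(1-\delta)\,12\pi\max_r(N\zeta).\tag{23}$$

For the last statement, take $z_0$ equal to the right-hand side of Eq. (23). Choose $\chi\not\equiv0$ supported where $N\zeta_0>(1-\delta/2)\max(N\zeta_0)$. Then $I_0-z_0I_1$ is positive and independent of $\alpha$, while the other two terms in Eq. (22) are $O(\alpha^{-2})$.

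## V. Conclusions

The agreement among the three fluid models found in [6] does not extend to finite viscosity. Without heat conduction, Eckart and Maxwell-Cattaneo stars that satisfy Chandrasekhar's criterion have no growing radial modes. BDNK stars can have infinitely many, in frames that are causal and stable in flat spacetime.

The cause is a competition between two rates. Causality bounds the frame's damping rates by about $(\varepsilon+p)/\zeta$, while gravity amplifies the fast wave at a rate of order $\zeta$. Above the threshold in Eq. (19), no admissible frame can compensate. Below it, Eqs. (13)–(17) test a given frame using only integrals over the background star.

These growing modes lie outside the domain of the gradient expansion. They are defects of the equations and not predictions for real stars. They still matter for Einstein-BDNK evolutions, and the gravitational term responsible for them is missed when the metric is held fixed.

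Our results concern linear modes and the frames of Eq. (1), with $c_-\neq0$. They do not cover the wider frame families of [4,5]. Results 1 and 2 need positive viscosity up to the edge of the core, and Result 3 needs $\tau_{\mathscr P}=c_s^2\tau_{\mathscr E}$. General frames at a polytropic surface remain open, as does a sufficient condition for the stability of all BDNK modes at finite viscosity.

## Appendix A: High-frequency solutions

We adapt Birkhoff's asymptotic method [15] to the singular point $r=0$. Throughout, $\operatorname{Re}z$ is bounded and $|z|$ is large.

**Structure of the system.** For $U=r(f,v)$, the exact equations behind Eq. (12) read
$$DU=\big[z\mathbb A+h\mathbb J+\mathbb B_o+\mathbb B_d+O(|z|^{-1})\big]U,\qquad \mathbb A=\frac1N\begin{pmatrix}0&M\\M_1&0\end{pmatrix},\quad M=\begin{pmatrix}-w&\tau_{\mathscr Q}^{-1}\\0&-1\end{pmatrix}.$$
Here $\mathbb J=\operatorname{diag}(1,1,-1,-1)$, and $M_1f=(\theta,-\tau_{\mathscr E}S)$ at leading order in Eq. (10). The matrix $\mathbb B_o$ contains the order-one terms of Eq. (12) and anticommutes with $\mathbb J$. The matrix $\mathbb B_d$ contains the omitted order-one terms and commutes with $\mathbb J$. The matrices $\mathbb A$, $\mathbb B_o$ and $\mathbb B_d$ are smooth up to $\ell=0$.

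By Sec. IV B, $MM_1$ has the distinct eigenvalues $1/\lambda_j$. Its eigenvectors $\phi_j$ satisfy $f_2=\lambda_j\tau_{\mathscr E}S$. If $f_2$ vanished, so would $S$, and then $\theta$ because $V>0$. We may therefore normalize the second component to $1$.

Set $\psi_j=M^{-1}\phi_j/c_j$, whose second component is $-1/c_j$. The vectors $(\phi_j,\pm\psi_j)$ diagonalize $\mathbb A$, with the four distinct eigenvalues $\pm1/(Nc_j)$.

In this basis, $\mathbb J$ exchanges the two members of each pair, so it has zero diagonal. Both $\mathbb B_d$ and the term from differentiating the basis commute with $\mathbb J$. Their sum thus has equal diagonal entries $\beta_j(\ell)$ on each pair. The diagonal entries of $\mathbb B_o$ are the first-order eigenvalue shifts $\pm\gamma_j/c_j$ of Eq. (14). The diagonal part of the system is therefore
$$\pm(\sigma+\gamma_j)/c_j+\beta_j.\tag{A1}$$
The off-diagonal part $\mathbb O$ satisfies $\mathbb O=O(1/\ell)$ and $D\mathbb O=O(1/\ell^2)$.

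**Away from the center.** Fix a large number $L$, and let $\ell_0=L/|z|$. Let $\mathbb K$ be the off-diagonal solution of $[\mathbb K,\mathbb A]=\mathbb O$. On $\ell\ge\ell_0$, the substitution $U=(1+\mathbb K/z)\tilde U$ differs from the identity by $O(1/L)$. It replaces $\mathbb O$ by a remainder $O(|z|^{-1}\ell^{-2})$, whose integral is $O(1/L)$.

The propagator of Eq. (A1) and its inverse are bounded, because $\operatorname{Re}z$ is bounded. By Gronwall's inequality, the exact propagator from $\ell_0$ to the edge of the core equals that of Eq. (A1) up to $O(1/L)$.

**Near the center.** Regular solutions satisfy Volterra equations of the form $f=f(0)+\int_0^\ell(\cdots)$ and $v=r^{-2}\int_0^\ell r^2(\cdots)$, with kernels of size $O(|z|)$. They are determined by $f(0)$ and are analytic in $z$.

Put $k_j=z/(Nc_j)$, evaluated at $r=0$, and choose $f(0)=k_j\phi_j(0)$. In the variable $|z|\ell\in[0,L]$, the kernels differ from those of the constant-coefficient problem by $O_L(1/|z|)$. The solution of that problem is
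$$f=\phi_j\frac{\sinh k_j\ell}{\ell},\qquad v=\psi_j\Big(\frac{\cosh k_j\ell}{\ell}-\frac{\sinh k_j\ell}{k_j\ell^2}\Big).$$
Hence $U(\ell_0)=(\phi_j\sinh k_j\ell_0,\ \psi_j\cosh k_j\ell_0)+O(1/L)+O_L(1/|z|)$.

Propagate this to $r_c$, and let first $|z|\to\infty$ and then $L\to\infty$. Dividing by the constant $r_c\exp\int\beta_j\,d\ell$ gives Eq. (16).

**The envelope.** Let $\operatorname{Re}z$ also be bounded below by a positive constant. In the envelope, $\Xi$ solves Eq. (8) with zero right-hand side. Put $\mathfrak e=|z|^2W|\Xi|^2+P|\Xi'|^2$. Since $Q/W$ is bounded, for large $|z|$ we have
$$\operatorname{Re}\big[\bar z\,(z^2\|\Xi\|_0^2+\mathcal C[\Xi])\big]\ge\tfrac12\operatorname{Re}z\int\mathfrak e\,dr ,$$
with all integrals over the envelope. By the Lax-Milgram lemma, there is a unique finite-energy solution with $\Xi(r_c)=1$, and it is analytic in $z$. For this solution, the left-hand side equals $-\operatorname{Re}(\bar zP\Xi')$ at $r_c$.

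Near $r_c$, the equation gives $\mathfrak e'=4W\operatorname{Re}z\,\operatorname{Re}(z\Xi\bar\Xi')+O(\mathfrak e)=O(\mathfrak e)$. Therefore
$$\mathfrak e(r_c)\le C\int\mathfrak e\,dr\le C|z|\,|\Xi'(r_c)|,$$
so $|\Xi'(r_c)|\le C|z|$. In the envelope $\Delta P_r=-c_s^2wN\Xi'/r^2$, and thus $\Delta P_r=O(|z|)\,x$ at $r_c$.

## Appendix B: Estimates for the reduced quadratic form

By density, we may take $\Upsilon\in C_c^\infty(0,R)$. For a Lipschitz function $k$, integration by parts gives
$$\int kP(\hat\partial\Upsilon)^2dr=\int kP\Upsilon'^2dr-\int AN^2w\Big[\frac{k\,(Nc_s^2\varpi-N')}{r^2}\Big]'\Upsilon^2dr,\tag{B1}$$
$$\int\frac{AN^2\eta}{r^2}\Big(\Upsilon'-\frac{3\Upsilon}r\Big)^2dr=\int\frac{AN^2\eta}{r^2}\Upsilon'^2dr+3\int\frac{(AN^2\eta)'}{r^3}\Upsilon^2dr.\tag{B2}$$
The function $Nc_s^2\varpi-N'$ is Lipschitz and vanishes at $r=0$. So the last term of Eq. (B1) is $O(\|k\|_{W^{1,\infty}}\|\Upsilon\|_0^2)$. The last term of Eq. (B2) is $O(\|\Upsilon\|_0^2)$. Also $V\le Cwc_s^2$ and $P\le CW$. It follows that $L_z$, and hence $\mathcal L_z$, is bounded and norm-continuous in $z$.

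Both properties of $\mathcal L_z$ now follow from trial values of $\Xi$.

**Property 1.** Take $\Xi=-\mu\Upsilon$. By Eqs. (B1) and (B2), the coefficient of $\Upsilon'^2$ in $L_z$ is
$$P\big[(1-\mu)^2-(1-\mu)\big]+\frac{z\mu^2AN^2V}{r^2}=-\mu(1-\mu)\Big(1-\frac{\nu}{\tau_{\mathscr P}}\Big)P.\tag{B3}$$
All other terms are $O_z(\|\Upsilon\|_0\|\Upsilon\|_1)$. Young's inequality gives property 1.

**Property 2.** For $z\ge1$, $\mu$ is comparable to $1/z$ and $\mu'=O(1/z)$. Take $\Xi=-\mu\Upsilon+\Xi_1$, where
$$\Xi_1=-r^3\int_r^R\frac{\varpi\Upsilon}{\tilde r^3}d\tilde r,\qquad\text{so that}\qquad \Xi_1'-\frac{3\Xi_1}r=\varpi\Upsilon .$$
Let $n_1^2=\int AN\Xi_1^2r^{-4}dr$, which bounds $\|\Xi_1\|_0^2$ up to a constant. Since $W=AN\varpi/(4\pi r^3)$,
$$\int W(2\Upsilon\Xi_1+\Xi_1^2)\,dr=\frac1{4\pi}\int\Big[\Big(\frac{AN\Xi_1^2}{r^3}\Big)'-\frac{3AN\Xi_1^2}{r^4}\Big]dr=-\frac{3n_1^2}{4\pi}.$$
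The inertial terms therefore obey
$$z^2(\|X\|_0^2-\|\Upsilon\|_0^2)\le-cz\|\Upsilon\|_0^2-\frac{3z^2n_1^2}{4\pi}+Cz\|\Upsilon\|_0n_1 .$$
The term of Eq. (21) containing $\tau_{\mathscr Q}$ is nonpositive, and we drop it.

In the viscous term, the bulk strain is $-(\mu\Upsilon)'+3\Xi_1/r$ and the shear strain is $-(\mu\Upsilon)'+3\mu\Upsilon/r$. We treat the latter with Eq. (B2).

In $\mathcal C[X]$ we have $X'=(1-\mu)\Upsilon'+(\varpi-\mu')\Upsilon+3\Xi_1/r$. The cross term $2\int(1-\mu)P\varpi\Upsilon\Upsilon'dr$ is $O(\|\Upsilon\|_0^2)$ after integration by parts, because $(P\varpi)'=O(W)$.

The coefficient of $\Upsilon'^2$ is again Eq. (B3). Collecting terms,
$$\begin{aligned}
L_z\le{}&-c\Big(\frac{\|\Upsilon\|_1^2}z+z\|\Upsilon\|_0^2+z^2n_1^2\Big)\\
&+C\Big(\|\Upsilon\|_0^2+\frac{\|\Upsilon\|_1\|\Upsilon\|_0}z+\|\Upsilon\|_1n_1+z\|\Upsilon\|_0n_1+zn_1^2\Big),
\end{aligned}$$
with $c,C>0$ independent of $z$. By Young's inequality, the second bracket is $O(z^{-1/2})$ times the first. This proves property 2.
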